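\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\title{On Segre's theorem for translation planes and nonlinear MDS codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every translation plane of odd order, an oval tangent to
the translation line is the graph of a planar function, and we characterize
the planar functions that occur. For $p>h$ it follows that the
Dembowski--Ostrom conjecture in order $q=p^h$ implies that every MDS code
of length $q+1$ and dimension three with one additive shortening is a
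Reed--Solomon code. For $q=p^2$ this conclusion holds unconditionally.
\end{abstract}

\section{Introduction}

Let $A$ be an alphabet with $q$ symbols. A set $\cC\subseteq A^n$ of $q^k$
words is an \emph{MDS code} of length $n$ and dimension $k$ if distinct
words agree in at most $k-1$ positions. Two codes are \emph{equivalent} if
they differ by a permutation of the positions and by permutations of the
symbols in each position. A code is \emph{additive} if $A=\F_p^h$ and $\cC$
is an $\F_p$-subspace. A \emph{shortening} of $\cC$ is obtained by keeping
the words with a given symbol in a given position and deleting that position.

For linear codes the maximum length is now known. Chen and
Huang~\cite{CH} and, independently, Kumar~\cite{Kumar} proved the linear
MDS conjecture in characteristic two, and Chen, Huang, Wu and
Zhang~\cite{CHWZ} proved it in every characteristic. Han and
Duan~\cite{HD1,HD2} classified the linear MDS codes of length $q+1$ in most
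cases. These results descend from Segre's theorem that every oval of
$\PG(2,q)$, $q$ odd, is a conic~\cite{Segre}. In coding terms, a linear
MDS code of length $q+1$ and dimension three over a field of odd order is
an extended Reed--Solomon code.

Without linearity, even Segre's theorem is open. MDS codes of length $q+1$
and dimension three are the Laguerre planes of order $q$, and the additive
ones are the pseudo-ovals introduced by Thas~\cite{Thas71}. For odd $q$
the only known example is the Reed--Solomon code. Chen and
Kaerlein~\cite{CK} and Payne and Thas~\cite{PT} proved that there is no
other example with a \emph{linear} shortening; see also Casse, Thas and
Wild~\cite{CTW}. Small alphabets were studied by Ball, Gamboa and
Lavrauw~\cite{BGL}. The obstacle is that an additive shortening defines a
translation plane, which need not be coordinatized by a field. Segre's
lemma of tangents multiplies together all nonzero slopes, and this
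operation is then unavailable.

We find a substitute that works in every translation plane of odd order.
Call an oval \emph{parabolic} if the translation line is one of its
tangents. Taking the point of contact as the vertical direction, the
remaining points form the graph of a function $f:\F_p^h\to\F_p^h$.
Following Dembowski and Ostrom~\cite{DO}, $f$ is \emph{planar} if
$x\mapsto f(x+a)-f(x)$ is a bijection for every $a\ne0$. We call $f$
\emph{quadratic} if its coordinates are polynomials of degree at most two
over $\F_p$.

\begin{theorem}\label{thm:oval}
Let $p$ be an odd prime. Let $\Pi$ be a translation plane of order $p^h$
with a parabolic oval, given by a function $f$.
\begin{enumerate}
\item The function $f$ is planar.
\item If $f$ is quadratic and $p>h$, then $\Pi$ is coordinatized by the
commutative presemifield with product $f(x+y)-f(x)-f(y)+f(0)$.
\item If $h=2$, then $\Pi$ is Desarguesian and the oval is a conic.
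\end{enumerate}
\end{theorem}

Proposition~\ref{prop:phase} complements part~(1) with a necessary and
sufficient condition, in every odd order, for a planar function to define
an oval of a given translation plane.

\begin{theorem}\label{thm:code}
Let $q=p^h$ be odd, and let $\cC$ be an MDS code of length $q+1$ and
dimension three over an alphabet of size $q$. Suppose that one shortening
of $\cC$ is equivalent to an additive code. Then $\cC$ is equivalent to
the extended Reed--Solomon code in each of the following cases:
\begin{enumerate}
\item $h=2$;
\item $p>h$ and every planar function on $\F_p^h$ is quadratic.
\end{enumerate}
\end{theorem}

The Dembowski--Ostrom conjecture asserts that planar functions are
quadratic. It fails for $p=3$ by the examples of Coulter and
Matthews~\cite{CM} and is open for $p\ge5$. Thus, for $p>h$, it implies the
conjecture that every pseudo-oval of odd order $p^h$ is a pseudo-conic.
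Our results fall short of an unconditional classification when $h\ge3$,
and they do not prove the MDS conjecture for additive codes.

The proof replaces Segre's product by a parity argument. An oval and a
nonvertical translate of it have exactly one common affine tangent, so they
have an odd number of common affine points. The average of this number is
one, so it is always one. This use of parity is close to the argument by
which Bagchi, Brouwer and Wilbrink~\cite{BBW} propagate antiregularity in a
generalized quadrangle. Here only a single oval is needed. Reduction
modulo two then identifies the phases of the Fourier coefficients of the
oval with its points of contact. For a quadratic function, Chevalley's
theorem recovers the plane from these phases. This last step is related to
Korchm\'aros's study of conics that remain arcs in other translation
planes~\cite{Kor}.

Section~2 fixes notation and states the classical results that we use.
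Section~3 proves planarity and computes the Fourier coefficients.
Section~4 treats quadratic ovals and planes of order $p^2$. Section~5
counts ovals and proves Theorem~\ref{thm:code}.

\section{Preliminaries}

Throughout, $p$ is an odd prime, $q=p^h$, and $T$ is an $\F_p$-space of
dimension $2h$ with dual $T^*$. A \emph{spread} $\cS$ is a set of $q+1$
subspaces of dimension $h$ that partition the nonzero vectors of $T$. The
affine points of the associated translation plane are the vectors of $T$.
Its affine lines are the cosets of the members of $\cS$, and the points of
the translation line $\ell_\infty$ are the members of $\cS$. The
annihilators $W^\perp$, $W\in\cS$, meet pairwise in zero and therefore
form a spread of $T^*$.

An \emph{oval} is a set of $q+1$ points with no three collinear. Each of
its points lies on exactly one \emph{tangent}, that is, a line containing
no other point of the oval. If $\ell_\infty$ is the tangent at $N\in\cS$,
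the affine part $R$ of the oval meets each coset of $N$ exactly once.
Choosing a complement $X$ of $N$, we obtain
\begin{equation}\label{eq:graph}
 T=X\oplus N,\qquad R=\{(x,f(x)):x\in X\}.
\end{equation}
A different complement changes $f$ by a linear map, which affects neither
planarity nor the property of being quadratic. For any set $R$ of the form
\eqref{eq:graph}, the function $f$ is planar if and only if
\begin{equation}\label{eq:rds}
 |R\cap(R+d)|=1\qquad\text{for all }d\in T\setminus N.
\end{equation}

We use the following published results.

\begin{lemma}\label{lem:classical}
\leavevmode
\begin{enumerate}
\item \textup{(Qvist~\cite{Qvist}, dual form.)} In a projective plane of
odd order $q$, any $q+1$ lines with no three concurrent are the tangents of
an oval.
\item \textup{(Segre~\cite{Segre}.)} For odd $q$, every oval of $\PG(2,q)$
is a conic.
\item \textup{(Barlotti~\cite{Bar}, Panella~\cite{Pan}.)} For odd $q$,
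every set of $q^2+1$ points of $\PG(3,q)$ with no three collinear is an
elliptic quadric.
\item \textup{(Chevalley~\cite{Che}.)} A form over $\F_p$ whose degree is
positive and smaller than the number of variables has a nontrivial zero.
\item \textup{(Chen--Kaerlein~\cite{CK}, Payne--Thas~\cite{PT}.)} A
Laguerre plane of odd order with one Desarguesian derived plane is
Miquelian. Thus, for odd $q$, an MDS code of length $q+1$ and dimension
three with one shortening equivalent to an $\F_q$-linear code is equivalent
to the extended Reed--Solomon code.
\end{enumerate}
\end{lemma}

Put $\zeta=e^{2\pi i/p}$ and $g=\sum_{a\in\F_p}\zeta^{a^2}$. Then
$g^2=\pm p$, and pairing $a$ with $-a$ gives $g\equiv1$ modulo
$2\Z[\zeta]$. For $c\in T^*$ write
\[
 \widehat R(c)=\sum_{v\in R}\zeta^{c(v)}.
\]
By \eqref{eq:graph}, $\widehat R(0)=q$ and $\widehat R(c)=0$ for
$c\in N^\perp\setminus\{0\}$. The next lemma is the standard description
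of the Fourier coefficients of a bent function~\cite{KSW}.

\begin{lemma}\label{lem:walsh}
Suppose that $f$ is planar. For each $c\in T^*\setminus N^\perp$ there are
unique $\varepsilon(c)\in\{1,-1\}$ and $\varphi(c)\in\F_p$ such that
\[
 \widehat R(c)=\varepsilon(c)\,g^h\,\zeta^{\varphi(c)}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:rds},
$|\widehat R(c)|^2=q+\sum_{d\notin N}\zeta^{c(d)}=q$. The only prime of
$\Z[\zeta]$ above $p$ is $(1-\zeta)$, and it is fixed by complex
conjugation. Hence $\widehat R(c)/g^h$ is an algebraic integer. All its
conjugates have absolute value one, so it is a root of unity by
Kronecker's theorem. The roots of unity in $\mathbb Q(\zeta)$ are the $2p$
distinct numbers $\pm\zeta^j$.
\end{proof}

\section{A planar function and its Fourier coefficients}

This section proves Theorem~\ref{thm:oval}(1) and determines which planar
functions come from ovals. We first locate the tangents.

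\begin{lemma}\label{lem:tangent}
Let $R$ be the affine part of an oval tangent to $\ell_\infty$ at $N$. For
each $W\in\cS\setminus\{N\}$, exactly one coset of $W$ meets $R$ in a
single point $v_W$. Every other coset of $W$ meets $R$ in zero or two
points. The map $W\mapsto v_W$ is a bijection from $\cS\setminus\{N\}$ to
$R$.
\end{lemma}
\begin{proof}
The cosets of $W$ divide the $q$ points of $R$ into sets of size at most
two. Since $q$ is odd, at least one coset is a tangent. There are $q$
choices of $W$ and only $q$ affine tangents, one at each point of $R$.
All the assertions follow.
\end{proof}

\begin{proposition}\label{prop:planar}
The affine part $R$ of a parabolic oval satisfies \eqref{eq:rds}.
\end{proposition}
\begin{proof}
Fix $d\in T\setminus N$ and put $r(d)=|R\cap(R+d)|$. Consider
\[
 \Sigma=\sum_L|L\cap R|\cdot|L\cap(R+d)|,
\]
where $L$ runs over the cosets of the members of $\cS\setminus\{N\}$.

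We first count by pairs $(v,v')\in R\times(R+d)$. Both sets meet every
coset of $N$ once, so there are $q(q-1)$ pairs with $v-v'\notin N$. Each of
these lies on exactly one line $L$. A pair with $v=v'$ lies on $q$ such
lines, and a pair with $v-v'\in N\setminus\{0\}$ lies on none. Therefore
\[
 \Sigma=q(q-1)+q\,r(d)\equiv r(d)\pmod2.
\]

On the other hand, Lemma~\ref{lem:tangent} shows that a coset $L$ of $W$
contributes an odd term if and only if $L=v_W+W=v_W+d+W$. Such a coset
exists exactly when $d\in W$. There is one member of the spread containing
$d$, and it is not $N$. Thus $\Sigma$ has exactly one odd term, and $r(d)$
is odd. In particular, $r(d)\ge1$.

Finally, counting ordered pairs of distinct points of $R$ gives
\[
 \sum_{d\in T\setminus N}r(d)=q(q-1)=|T\setminus N|.
\]
Hence $r(d)=1$ for every $d\in T\setminus N$.
\end{proof}

This proves Theorem~\ref{thm:oval}(1). The function $\varphi$ of
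Lemma~\ref{lem:walsh} depends only on $R$. It detects every spread for
which $R$ is an oval.

\begin{proposition}\label{prop:phase}
Let $\cS$ be a spread containing $N$, and let $R$ be as in
\eqref{eq:graph}. Then $R\cup\{N\}$ is an oval if and only if $f$ is planar
and, for every $W\in\cS\setminus\{N\}$, the function $\varphi$ agrees with
a linear function on $W^\perp\setminus\{0\}$. In that case
\begin{equation}\label{eq:phase}
 \varphi(c)=c(v_W)\qquad\text{for all }c\in W^\perp\setminus\{0\}.
\end{equation}
\end{proposition}
\begin{proof}
Suppose that $R\cup\{N\}$ is an oval. Then $f$ is planar by
Proposition~\ref{prop:planar}. A nonzero $c\in W^\perp$ lies outside
$N^\perp$ and is constant on the cosets of $W$. Lemmas~\ref{lem:walsh}
and~\ref{lem:tangent} give
\[
 \zeta^{\varphi(c)}\equiv\widehat R(c)\equiv\zeta^{c(v_W)}
 \pmod{2\Z[\zeta]}.
\]
The difference of two distinct $p$th roots of unity has norm $p$, so it is
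not divisible by two. This proves \eqref{eq:phase}.

Conversely, suppose that $f$ is planar. Fix $W\ne N$ and a vector $v$ with
$\varphi(c)=c(v)$ on $W^\perp\setminus\{0\}$. For a coset $L=u+W$ put
$n_L=|R\cap L|$. Fourier inversion gives
\[
 q\,n_L=\sum_{c\in W^\perp}\widehat R(c)\zeta^{-c(u)}
 \equiv\sum_{c\in W^\perp}\zeta^{c(v-u)}\pmod{2\Z[\zeta]}.
\]
Hence $n_L$ is odd only for $L=v+W$. We have $\sum_Ln_L=q$, and
\eqref{eq:rds} gives $\sum_Ln_L(n_L-1)=q-1$. Therefore
\[
 \sum_Ln_L(n_L-2)=-1.
\]
A term is negative only if $n_L=1$, and this happens at most once. All
other terms must then vanish, so $n_L\le2$ for every $L$. As each coset of
$N$ contains one point of $R$, the set $R\cup\{N\}$ is an oval.
\end{proof}

\section{Quadratic ovals and planes of order $p^2$}

We now use \eqref{eq:phase} to recover the plane from a quadratic oval.
Since $p$ is odd, a quadratic function has a unique expression
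\begin{equation}\label{eq:quad}
 f(x)=B(x,x)+\Lambda x+y_0,
\end{equation}
with $B:X\times X\to N$ symmetric bilinear, $\Lambda:X\to N$ linear and
$y_0\in N$. It is planar exactly when $B(a,\cdot)$ is bijective for every
$a\ne0$, that is, when $B$ is the product of a commutative presemifield.

\begin{proposition}\label{prop:semifield}
Let $p>h$, and suppose that a parabolic oval is given by \eqref{eq:quad}.
Then the members of $\cS\setminus\{N\}$ are the graphs of the linear maps
\[
 2B(a,\cdot)+\Lambda\qquad(a\in X).
\]
\end{proposition}
\begin{proof}
A member $W\ne N$ is the graph of a linear map $L:X\to N$. Write
$v_W=(a,f(a))$ and $K=2B(a,\cdot)+\Lambda-L$. By Lemma~\ref{lem:tangent},
it suffices to prove that $K=0$.

Choose coordinates on $X$. For $z\in N^*$ define a symmetric matrix $M_z$
and a vector $b_z$, both linear in $z$, by
\[
 z(B(x,x'))=x^{\mathsf T}M_zx',\qquad z(Kx)=b_z^{\mathsf T}x.
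\]
By Proposition~\ref{prop:planar}, $B(x,\cdot)$ is surjective for $x\ne0$.
Hence $M_z$ is nonsingular for every $z\ne0$.

For $z\ne0$, the functional $c(x,y)=z(y-Lx)$ lies in
$W^\perp\setminus\{0\}$. Expanding $f$ at $a$ and completing the square
gives
\[
 \zeta^{-c(v_W)}\widehat R(c)
 =\sum_{x\in X}\zeta^{x^{\mathsf T}M_zx+b_z^{\mathsf T}x}
 =\pm g^h\,\zeta^{-b_z^{\mathsf T}M_z^{-1}b_z/4}.
\]
By \eqref{eq:phase}, $b_z^{\mathsf T}M_z^{-1}b_z=0$. Consequently the
symmetric matrix
\[
 H_z=\begin{pmatrix}M_z&b_z\\ b_z^{\mathsf T}&0\end{pmatrix}
\]
is singular for every $z\in N^*\cong\F_p^h$. Its determinant is a form in
$z$ of degree $h+1\le p$. A form of degree at most $p$ that vanishes on
$\F_p^h$ is zero: evaluation at the coordinate vectors removes the pure
powers, and what remains has degree less than $p$ in each variable. Thus
$\det H_z=0$ in $\F_p[z]=\F_p[z_1,\ldots,z_h]$.

Since $\det M_z\ne0$, the matrix $H_z$ has rank $h$ over $\F_p(z)$. Its
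kernel is spanned by a vector $\nu=(\nu_1,\ldots,\nu_{h+1})^{\mathsf T}$
of forms of a common degree $e$, with no common factor. The adjugate of
$H_z$ is symmetric and its columns lie in this kernel. It therefore equals
$\lambda\nu\nu^{\mathsf T}$ for some $\lambda\in\F_p(z)$. The products
$\nu_i\nu_j$ have no common factor, so $\lambda\in\F_p[z]$. Comparing the
last diagonal entries yields
\[
 \det M_z=\lambda\,\nu_{h+1}^2.
\]
In particular, $\nu_{h+1}\ne0$ and $e\le h/2<h$. If $e>0$,
Lemma~\ref{lem:classical}(4) gives a nonzero $z\in\F_p^h$ with
$\det M_z=0$, which is impossible. Hence $e=0$, and we may take
$\nu=(x,1)$ with $x\in X$.

The equation $H_z\nu=0$ now says that $M_zx=-b_z$ and
$b_z^{\mathsf T}x=0$ for all $z$. It follows that $z(B(x,x))=0$ for all
$z$, so $B(x,x)=0$ and $x=0$. Thus $b_z=0$ for all $z$, and $K=0$.
\end{proof}

The change of coordinates $(x,y)\mapsto(x,y-\Lambda x)$ turns this spread
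into that of the presemifield with product $2B$. This proves
Theorem~\ref{thm:oval}(2).

When $h=2$, the signs of the Fourier coefficients force $f$ to be
quadratic. The count on lines in the next proof is the usual one for sets
with plane intersection numbers $1$ and $p+1$; compare
Thas~\cite{Thas73}.

\begin{lemma}\label{lem:square}
If $h=2$, the function $f$ of a parabolic oval is quadratic.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:planar} and Lemma~\ref{lem:walsh}, we can write
$\widehat R(c)=p\,s(c)\zeta^{\varphi(c)}$ for $c\notin N^\perp$, with
$s(c)=\pm1$. Applying the automorphism $\zeta\mapsto\zeta^\lambda$ gives
\[
 s(\lambda c)=s(c),\qquad\varphi(\lambda c)=\lambda\varphi(c)
 \qquad(\lambda\in\F_p^*).
\]
For a two-dimensional subspace $U\subset T^*$ we have
$\sum_{c\in U}\widehat R(c)=p^2|R\cap U^\perp|$. The terms with
$c\in N^\perp$ contribute $p^2$. Dividing by $p$ and reducing modulo
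$1-\zeta$, we obtain
\begin{equation}\label{eq:signs}
 \sum_{c\in U\setminus N^\perp}s(c)\equiv0\pmod p.
\end{equation}

First let $U$ be spanned by $c\notin N^\perp$ and
$b\in N^\perp\setminus\{0\}$. By \eqref{eq:signs}, the sum of the $p$
signs $s(c+tb)$, $t\in\F_p$, is divisible by $p$. It is odd, so it equals
$\pm p$ and the signs are all equal. Hence $s(c)$ depends only on the
restriction $z=c|_N$, and we write it as $s(z)$.

Next let $U$ be a complement of $N^\perp$. By \eqref{eq:signs}, the sum of
$s(z)$ over the $p+1$ one-dimensional subspaces of $N^*$ is divisible by
$p$. It is even and has absolute value at most $p+1$, so it is zero. Thus
$s(z)=-1$ on $(p+1)/2\ge2$ of these subspaces, and they span $N^*$. It
suffices to show that $z\circ f$ is quadratic whenever $s(z)=-1$.

Fix such a $z$. For $b\in X^*$ and $\alpha\in\F_p$, put
$c(x,y)=b(x)+z(y)$. The number of solutions of $z(f(x))+b(x)=\alpha$ is
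\[
 \frac1p\sum_{\lambda\in\F_p}\widehat R(\lambda c)\zeta^{-\lambda\alpha}
 =p-\sum_{\lambda\ne0}\zeta^{\lambda(\varphi(c)-\alpha)}\in\{1,p+1\}.
\]
Consider the set of $p^2+1$ points
\[
 \Omega=\{(x_1:x_2:z(f(x)):1):x\in\F_p^2\}\cup\{P\}\subset\PG(3,p),
 \qquad P=(0:0:1:0).
\]
We have just shown that every plane not through $P$ meets $\Omega$ in $1$
or $p+1$ points. The plane $X_4=0$ meets it only in $P$, and every other
plane through $P$ meets it in $p+1$ points. If a line contains $m\ge2$
points of $\Omega$, counting along the planes through that line gives
\[
 m+(p+1)(p+1-m)=p^2+1,
\]
so $m=2$. By Lemma~\ref{lem:classical}(3), $\Omega$ is an elliptic
quadric. Its tangent plane at $P$ is $X_4=0$, so it has an equation
$X_3X_4=G(X_1,X_2,X_4)$ with $G$ a quadratic form. Therefore
$z(f(x))=G(x_1,x_2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oval}(3)]
By Lemma~\ref{lem:square} and Proposition~\ref{prop:semifield}, we may
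assume that $\cS\setminus\{N\}$ consists of the graphs of a two-dimensional
space $\cM$ of linear maps $X\to N$, whose nonzero members are bijective.
Identify $N$ with $X$ by one of these maps. Then $\cM$ is spanned by the
identity and one $2\times2$ matrix. By the Cayley--Hamilton theorem it is
closed under multiplication, so it is a field of order $p^2$. The plane is
therefore Desarguesian, and the oval is a conic by
Lemma~\ref{lem:classical}(2).
\end{proof}

\section{Counting ovals and proof of the coding theorem}

An MDS code with an additive shortening supplies many parabolic ovals in a
single plane. We compare their number with the number of quadratic ovals
that a plane can contain.

\begin{lemma}\label{lem:codeovals}
Let $\cC$ be an MDS code of length $q+1$ and dimension three with an
additive shortening $T$. Let $W_i\subset T$ be the kernel of the $i$th
coordinate, $1\le i\le q$. Then $W_1,\ldots,W_q$ extend to a spread by one
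further subspace $N$. The associated plane has at least $q^3-q^2$ ovals
tangent to $\ell_\infty$ at $N$.
\end{lemma}
\begin{proof}
The code $T$ is MDS of dimension two. Hence $|T|=q^2$, $|W_i|=q$, and
$T=W_i\oplus W_j$ for $i\ne j$. Let $N$ consist of zero and the $q-1$
vectors outside all the $W_i$. There are likewise $q-1$ functionals
$c\in T^*$ outside all the $W_i^\perp$. For each of them,
\[
 \sum_{v\in N}\zeta^{c(v)}
 =-\sum_{i=1}^q\ \sum_{v\in W_i\setminus\{0\}}\zeta^{c(v)}=q,
\]
so $c$ vanishes on $N$. The common kernel of these functionals has at most
$q$ elements and contains $N$. Thus $N$ is a subspace and completes the
spread.

Let $w$ be one of the $q^3-q^2$ words of $\cC$ discarded by the
shortening. For $1\le i\le q$, the set $L_i=\{v\in T:v_i=w_i\}$ is a coset
of $W_i$. No three of these lines have a common point, since distinct
words of $\cC$ agree in at most two positions. Their directions are
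distinct, so no three of $L_1,\ldots,L_q,\ell_\infty$ are concurrent. By
Lemma~\ref{lem:classical}(1), they are the tangents of an oval. Its point
on $\ell_\infty$ lies on no other tangent and is therefore $N$. The oval
determines $w_1,\ldots,w_q$, and these determine $w$ because $q\ge3$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $p>h$. If a translation plane of order $q$ has at least $q^3-q^2$
ovals tangent to $\ell_\infty$ at $N$ that are given by quadratic
functions, then its spread consists of the one-dimensional subspaces for
some $\F_q$-vector space structure on $T$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:semifield} to one of the ovals. After a change
of complement, $\cS\setminus\{N\}$ consists of the graphs of the maps in
$\cM=\{B_0(a,\cdot):a\in X\}$, where $B_0$ is symmetric and
$B_0(a,\cdot)$ is bijective for $a\ne0$. Define the vector space
\[
 \cE=\{E\in\operatorname{End}(X):B_0(Ex,x')=B_0(x,Ex')
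 \text{ for all }x,x'\in X\}.
\]

Let any of the ovals be given by \eqref{eq:quad}. By
Proposition~\ref{prop:semifield}, $2B(a,\cdot)+\Lambda\in\cM$ for all $a$.
Hence $\Lambda\in\cM$ and $B(a,\cdot)=B_0(Ea,\cdot)$ for a nonzero linear
map $E$. The symmetry of $B$ gives $E\in\cE$. Since the oval is determined
by $(E,\Lambda,y_0)$, we obtain
\[
 q^3-q^2\le(|\cE|-1)\,q^2,
\]
and so $|\cE|\ge q$.

If $E\in\cE$ and $Ex=0$ for some $x\ne0$, then $B_0(x,Ex')=0$ for all
$x'$, which forces $E=0$. Thus the nonzero members of $\cE$ are
invertible. For a fixed $x_0\ne0$, the map $E\mapsto Ex_0$ is therefore a
bijection from $\cE$ to $X$. Moreover, for $E,E'\in\cE$ and $x\in X$,
\[
 B_0(EE'x,x)=B_0(x,E'Ex)=B_0(E'Ex,x).
\]
It follows that $EE'=E'E$, and then that $EE'\in\cE$. Hence $\cE$ is a
field of order $q$.

Identify $X$ with $\cE$ by $E\mapsto Ex_0$, and $N$ with $\cE$ by
$E\mapsto B_0(x_0,Ex_0)$. Since $B_0(Ex_0,E'x_0)=B_0(x_0,EE'x_0)$, the
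product $B_0$ becomes field multiplication. The spread then consists of
the subspaces $x=0$ and $y=ax$ of $\cE^2$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
Replacing $\cC$ by an equivalent code, we may assume that the shortening
$T$ is additive. Lemma~\ref{lem:codeovals} gives a translation plane with
at least $q^3-q^2$ ovals tangent to $\ell_\infty$ at one point. Their
functions are quadratic, by Lemma~\ref{lem:square} in case~(1) and by
Proposition~\ref{prop:planar} in case~(2). In both cases $p>h$, so
Lemma~\ref{lem:count} makes $T$ a two-dimensional $\F_q$-space in which
each $W_i$ is an $\F_q$-subspace.

The $i$th coordinate of $T$ thus has the same fibres as an $\F_q$-linear
functional with kernel $W_i$. After relabelling the symbols in each
position, $T$ is an $\F_q$-linear code. By Lemma~\ref{lem:classical}(5),
$\cC$ is equivalent to the extended Reed--Solomon code.
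\end{proof}

\end{document}
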